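\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\tH}{\widetilde{\mathscr{H}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

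\title[Berkovich spaces locally isomorphic to affine space]{Smooth Berkovich spaces which are locally isomorphic to affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the points at which a smooth Berkovich space over an algebraically closed field of residue characteristic zero is locally isomorphic to affine space. The only exceptions are the divisorial points whose residue field is not ruled, and these form a discrete set. This extends the local characterization of Mumford curves to all dimensions. Further, we prove the same result in every residue characteristic for spaces with a strictly semistable model, and up to a radicial cover for all smooth spaces in characteristic $p$.

\bigskip
\noindent MSC: Primary 14G22; Secondary 12J20, 14E08, 32P05

\bigskip
\noindent Keywords: Berkovich spaces, Implicit function theorem, Mumford curves, Ruled varieties, Henselian rationality, Local uniformization
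\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field which is complete for a non-trivial non-archimedean absolute value, and let $k$ be its residue field. A smooth Berkovich space $X$ of dimension $n$ over $K$ locally admits \'etale maps to $\A^{n,\an}$. Unlike over the complex numbers, such maps need not be local isomorphisms. We call a point of $X$ \emph{ordinary} if some open neighborhood of it is isomorphic to an open subset of $\A^{n,\an}$, and \emph{exceptional} otherwise. The problem we consider is to find the exceptional points, and in particular to decide which smooth varieties are locally isomorphic to $\PP^{n,\an}$.

For curves the answer is due to Berkovich. The exceptional points are the points of type $2$ and positive genus \cite[Proposition 2.2.1]{Ber07}. Hence the smooth projective curves which are locally isomorphic to $\PP^{1,\an}$ are $\PP^1$ and the Mumford curves (cf.~\cite[Theorem 4.4.1]{Ber90}).

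In higher dimension, the results known to us belong to valuation theory. A valuation on the function field $E$ of a smooth variety is an ordinary point if and only if $E$ is \emph{henselian generated}, i.e.~contained in the henselization of a rational subfield (cf.~Corollary \ref{cor henselian}). This property is known for Abhyankar places with rational residue field \cite[Theorem 3.1]{Kuh99}, for smoothly uniformizable places with trivial residue extension \cite[Theorem 1.6]{KK09}, and for immediate extensions of transcendence degree one over tame fields \cite{Kuh19}. Kuhlmann asked for a way to recognize the function fields which fail to have it \cite[Open Problem 8]{Kuh00}. He also described the value groups and residue fields which occur on rational function fields \cite[Theorems 1.6 \& 1.7]{Kuh04}. These two invariants do not determine the germ at a point which is not Abhyankar.

In residue characteristic zero we solve the problem completely. A point $x$ is called \emph{divisorial} if the residue field $\tH(x)$ of its completed residue field has transcendence degree $n$ over $k$. A function field over $k$ is \emph{ruled} if it is a rational function field in one variable over an intermediate field.

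\begin{thm}\label{intro 1}
Assume that $k$ has characteristic zero and let $X$ be a smooth $K$-analytic space of pure dimension $n\geq 1$.
\begin{enumerate}
\item A point $x\in X$ is exceptional if and only if it is divisorial and $\tH(x)$ is not ruled.
\item The exceptional points form a closed and discrete subset of $X$. It is finite if $X$ is compact or is the analytification of a variety.
\item The germ of $X$ at an exceptional point $x$ is determined by the $k$-field $\tH(x)$. Every non-ruled function field of transcendence degree $n$ over $k$ arises from such a germ.
\end{enumerate}
\end{thm}

Thus the exceptional points are isolated in every dimension, and the right replacement for genus zero is ruledness rather than rationality or uniruledness.

When there is a good model, the exceptional points can be read off from its special fibre, and no assumption on the characteristic is needed. Strictly toroidal formal schemes are introduced in Definition \ref{def toroidal}. They include the smooth and the strictly semistable ones.

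\begin{thm}\label{intro 2}
Let $X$ be a smooth $K$-analytic space of pure dimension $n\geq1$ and $\fX$ a strictly toroidal formal scheme whose generic fibre $\fX_\eta$ is an analytic domain in $X$. Then reduction maps the exceptional points in $\fX_\eta$ bijectively onto the generic points of the non-ruled components of the special fibre.

In particular, a smooth proper variety with a strictly semistable model is locally isomorphic to $\PP^{n,\an}$ if and only if all components of the special fibre are ruled.
\end{thm}

In characteristic $p$ we can do without a model if we allow radicial covers (cf.~Definition \ref{def radicial}). Such covers are homeomorphisms.

\begin{thm}\label{intro 3}
Assume that $K$ has characteristic $p>0$ and let $X$ be a smooth $K$-analytic space of pure dimension $n\geq1$. Let $\Sigma$ be the set of divisorial points $x$ such that no finite purely inseparable extension of $\tH(x)$ is ruled. Then $\Sigma$ is closed and discrete. A point lies outside $\Sigma$ if and only if it has an open neighborhood which admits a radicial cover by an open subset of $\A^{n,\an}$.
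\end{thm}

We also obtain, in every characteristic, that all smooth ruled varieties are locally isomorphic to $\PP^{n,\an}$, and that an abelian variety has this property if and only if it has bad reduction.

Let us describe the method. If $\theta$ is algebraic and separable over a complete field and $c\neq0$ is small, then by Krasner's lemma the single element $\theta+cT$ topologically generates both $\theta$ and $T$. One free variable can therefore absorb any finite separable extension of the field generated by the others (Proposition \ref{prop absorb}). This use of Krasner's lemma is close to Kuhlmann's construction of implicit constant fields \cite[Theorem 1.3]{Kuh04}. It remains to split off one variable at a given point. At Abhyankar points this is done with a theorem of Knaf and Kuhlmann \cite{KK05}, and the obstruction is Ohm's ruled residue theorem \cite{Ohm83}. In this case the answer could also be extracted from \cite{KK05} and \cite{Kuh04}. For discreteness, we attach to each way of approaching a divisorial point a valuation of its residue field, and we lift a uniformization of that valuation. The outcome is an analytic counterpart of Abhyankar's lemma that exceptional divisors over regular schemes are ruled \cite{Abh56}. Theorem \ref{intro 3} relies in addition on Temkin's inseparable uniformization \cite{Tem13}.

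We do not prove Theorem \ref{intro 1} in positive residue characteristic. There, our results leave open the points which are not Abhyankar and lie in no domain with a strictly toroidal model, as well as the discreteness of the exceptional set.

In Section \ref{sec prelim}, we fix notation and state the results from the literature which we use. Section \ref{sec criteria} contains the criteria for a point to be ordinary. In Section \ref{sec exceptional}, we prove Theorems \ref{intro 1} and \ref{intro 2}, and in Section \ref{sec char p} we prove Theorem \ref{intro 3}. Section \ref{sec varieties} gives the applications to algebraic varieties.

\section{Preliminaries}\label{sec prelim}

This section collects the facts on germs, valuations and formal models which enter the proofs.

We write $L^\circ$ for the valuation ring and $\widetilde L$ for the residue field of a valued field $L$. Throughout, $X$ is a smooth $K$-analytic space of pure dimension $n\geq 1$. Smoothness is meant in the sense of \cite[\S3.5]{Ber93}, so $X$ has no boundary and every point has an affinoid neighborhood. All affinoid domains are strictly affinoid. Varieties are integral and separated.

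\subsection{Germs and coordinates}

\begin{defn}
A point $x\in X$ is \emph{ordinary} if the germ $(X,x)$ is isomorphic to a germ of $\A^{n,\an}$. We denote by $\Ex(X)$ the set of the remaining points and call them \emph{exceptional}.
\end{defn}

The ordinary points form an open set, so $\Ex(X)$ is closed. The space $X$ is locally isomorphic to $\PP^{n,\an}$ precisely when $\Ex(X)=\emptyset$.

\begin{defn}
A tuple $t=(t_1,\dots,t_n)$ in $\OO_{X,x}$ is a \emph{system of coordinates} at $x$ if $dt_1,\dots,dt_n$ is a basis of $\Omega_{X,x}$. We denote by $L_t$ the closure of $K(t_1(x),\dots,t_n(x))$ in $\HH(x)$, and by $F_t$ the closure of $K(t_1(x),\dots,t_{n-1}(x))$.
\end{defn}

Systems of coordinates are the same as \'etale morphisms from $(X,x)$ to $\A^{n,\an}$ (cf.~\cite[\S5.4]{Duc18}). We have $L_t=\HH(t(x))$, and $\HH(x)$ is a finite separable extension of $L_t$.

\begin{theorem}[{\cite[Theorem 3.4.1]{Ber93}}]\label{thm germs}
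Let $(Y,y)$ be a germ of an analytic space. Then $(Z,z)\mapsto\HH(z)$ is an anti-equivalence between finite \'etale germs over $(Y,y)$ and finite separable extensions of $\HH(y)$. In particular, an \'etale morphism $(Z,z)\to(Y,y)$ with $\HH(z)=\HH(y)$ is an isomorphism.
\end{theorem}

\begin{lem}\label{lem algebraic}
Every germ $(X,x)$ is isomorphic to a germ of $V^{\an}$ for some smooth affine variety $V$.
\end{lem}

\begin{proof}
Choose coordinates $t$ at $x$. Let $R$ be the local ring of the scheme $\A^n$ at the point below $t(x)$. Its image in $L_t$ is dense. By Krasner's lemma, $\HH(x)\simeq L_t[S]/(P)$ for a monic $P\in R[S]$ whose discriminant is a unit. The equation $P=0$ defines a finite \'etale cover of an affine open subset of $\A^n$. We take for $V$ the component containing the point above $t(x)$ and apply Theorem \ref{thm germs}.
\end{proof}

\subsection{Valued function fields}

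\begin{defn}
For $x\in X$, let $\tau(x)$ be the transcendence degree of $\tH(x)$ over $k$, and let $\rho(x)$ be the rational rank of $|\HH(x)^\times|/|K^\times|$. The point $x$ is \emph{Abhyankar} if $\tau(x)+\rho(x)=n$, and \emph{divisorial} if $\tau(x)=n$.

For a variety $V$, we call $x\in V^{\an}$ \emph{Zariski dense} if it lies above the generic point of $V$. Then $\HH(x)$ is a completion of $K(V)$.
\end{defn}

If $x\in V^{\an}$ lies above the generic point of a subvariety of dimension $m$, then $\tau(x)+\rho(x)\leq m$ by Abhyankar's inequality. Thus Abhyankar points are Zariski dense. At such a point $\tH(x)$ is finitely generated over $k$, and $|\HH(x)^\times|/|K^\times|$ is finitely generated. The latter group is free because $|K^\times|$ is divisible.

A finite extension of complete fields is called \emph{unramified} if the residue extension is separable and has the same degree.

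\begin{theorem}[{\cite[Theorem 3.4]{KK05}}]\label{thm KK}
Let $V$ be a smooth variety of dimension $n$ and $x\in V^{\an}$ an Abhyankar point with $\tau=\tau(x)$. Let $t_1,\dots,t_\tau\in K(V)$ lift a separating transcendence basis of $\tH(x)$ over $k$, and let the absolute values of $t_{\tau+1},\dots,t_n\in K(V)$ form a basis of $|\HH(x)^\times|/|K^\times|$. Then $K(V)$ is finite and separable over $K(t_1,\dots,t_n)$, so that $t$ is a system of coordinates at $x$, and $\HH(x)$ is unramified over $L_t$.
\end{theorem}

\begin{theorem}[Ruled residue theorem, \cite{Ohm83}]\label{thm Ohm}
Let $F(T)$ be a valued rational function field whose residue field is transcendental over $\widetilde F$. Then this residue field is a rational function field in one variable over a finite extension of $\widetilde F$.
\end{theorem}

A valuation ring $R\supset k$ of a function field $k'$ over $k$ is called \emph{uniformizable} if it contains a smooth $k$-algebra of finite type with fraction field $k'$.

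\begin{theorem}[Local uniformization]\label{thm LU}
Let $R\supset k$ be a valuation ring of a function field $k'$ over $k$.
\begin{enumerate}
\item If $k$ has characteristic zero, then $R$ is uniformizable \cite{Zar40}.
\item In general, the unique extension of $R$ to a suitable finite purely inseparable extension of $k'$ is uniformizable \cite[Theorem 1.3.2]{Tem13}.
\end{enumerate}
\end{theorem}

\subsection{Toroidal models}

Let $\Delta\subset\R^n$ be a polytope, of any dimension, which is given by finitely many inequalities $\langle u,w\rangle\leq\gamma$ with $u\in\Z^n$ and $\gamma\in\log|K^\times|$. Its preimage under the map
\[
\G_m^{n,\an}\to\R^n,\qquad z\mapsto(\log|t_1(z)|,\dots,\log|t_n(z)|)
\]
is an affinoid domain $U_\Delta$. The ring $A_\Delta$ of power bounded functions on $U_\Delta$ is topologically spanned over $K^\circ$ by the monomials $ct^u$ which are bounded by $1$ on $U_\Delta$ \cite[\S4]{Gub07}.

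\begin{defn}\label{def toroidal}
An admissible formal scheme $\fX$ over $K^\circ$ is \emph{strictly toroidal} if, locally for the Zariski topology, it admits an \'etale morphism to some $\Spf A_\Delta$.
\end{defn}

Taking for $\Delta$ a point, a dilated standard simplex or a product of such simplices, we obtain the smooth, the strictly semistable and the non-degenerate strictly polystable formal schemes.

The special fibre of a strictly toroidal $\fX$ is reduced of pure dimension $n$. The generic point of each irreducible component $Y$ has a unique preimage $\xi_Y\in\fX_\eta$ under reduction, and $\tH(\xi_Y)=k(Y)$ \cite[Proposition 2.4.4]{Ber90}.

\begin{constr}\label{constr lift}
Every point of a smooth $n$-dimensional $k$-variety has an affine open neighborhood $Y$ which is standard \'etale over $\A^n_k$. Lifting the defining polynomials gives a smooth affine $K^\circ$-scheme $\mathcal Y$ with special fibre $Y$. Let $f_1,\dots,f_N$ generate $\OO(\mathcal Y)$ over $K^\circ$. Then
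\[
W_{\mathcal Y}:=\{|f_1|\leq1,\dots,|f_N|\leq1\}\subset\mathcal Y_K^{\an}
\]
is the generic fibre of the formal completion of $\mathcal Y$. It contains the divisorial point $\xi_Y$.
\end{constr}

\section{Criteria for ordinary points}\label{sec criteria}

In this section we show that a point is ordinary once a single variable can be split off from its completed residue field (cf.~Proposition \ref{prop absorb}). We first check that charts survive small perturbations.

\subsection{Perturbation of charts}

\begin{lem}\label{lem perturb}
Let $F$ be a complete non-trivially valued field and $W\subset\A^{m,\an}_F$ an affinoid domain with standard coordinates $T=(T_1,\dots,T_m)$. There is an $\varepsilon>0$ with the following property. If $g\in\OO(W)^m$ satisfies $\sup_W|g_i-T_i|<\varepsilon$ for all $i$, then the Jacobian determinant of $g$ is invertible, and $F(g_1(w),\dots,g_m(w))$ is dense in $\HH(w)$ for every $w\in W$.
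\end{lem}

\begin{proof}
By the theorem of Gerritzen and Grauert \cite[\S7.3.5]{BGR}, $W$ is a finite union of rational domains $\{|f_1|,\dots,|f_r|\leq|f_0|\}$ in a closed polydisc. On each of them $|f_0|$ has a positive lower bound, and the $f_i$ satisfy a Lipschitz estimate on the polydisc. Hence there is an $\varepsilon\in|F^\times|$ such that, for every complete extension $L$ of $F$ and every $a\in W(L)$, the closed polydisc $D(a,\varepsilon)$ lies in $W_L$.

On $D(a,\varepsilon)$ the map $g$ differs from the identity by less than the radius, so it is an automorphism of this polydisc. Thus its Jacobian determinant has no zeros. Further, $g(a)=g(b)$ implies $b\in D(a,\varepsilon)$ and then $a=b$. So $g$ is injective on $W(L)$.

The fibre of $g$ through $w$ is an affinoid space over $\HH(g(w))$ whose module of differentials vanishes. Therefore $\HH(w)$ is finite and separable over $\HH(g(w))$. Distinct embeddings of $\HH(w)$ into a completed algebraic closure $L$ of $\HH(g(w))$ would give distinct points of $W(L)$ with the same image. Hence $\HH(w)=\HH(g(w))$.
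\end{proof}

\begin{prop}\label{prop criterion}
For $x\in X$ the following are equivalent:
\begin{enumerate}
\item The point $x$ is ordinary.
\item Some affinoid domain of $X$ which contains $x$ is isomorphic to an affinoid domain of $\A^{n,\an}$.
\item There is a system of coordinates $t$ at $x$ with $\HH(x)=L_t$.
\end{enumerate}
If $X=V^{\an}$ for a variety $V$, then the $t_i$ in {\rm(3)} can be chosen to be rational functions on $V$.
\end{prop}

\begin{proof}
It is clear that (1) implies (2), and (3) implies (1) by Theorem \ref{thm germs}.

Let $W$ be a domain as in (2), and let $U$ be an affinoid neighborhood of $x$ in $X$. After shrinking $W$, we may assume that it is a rational domain $\{|f_1|,\dots,|f_r|\leq|f_0|\}$ in $U$. Then $\OO(U)[1/f_0]$ is dense in $\OO(W)$, and its elements define germs in $\OO_{X,x}$. Approximate the coordinates of $W\subset\A^{n,\an}$ by such elements $t_i$. By Lemma \ref{lem perturb}, they satisfy (3).

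If $X=V^{\an}$, we may assume that $V$ is a closed subvariety of an affine space and take for $U$ its intersection with a large polydisc. Then $\OO(V)$ is dense in $\OO(U)$, which gives the last statement.
\end{proof}

Note that the domain in (2) need not be a neighborhood of $x$. So whether $x$ is ordinary can be decided from any analytic domain which contains it.

\subsection{Absorbing a finite extension}

\begin{prop}\label{prop absorb}
Let $t$ be a system of coordinates at $x\in X$. Assume that $\HH(x)$ is the compositum of $L_t$ and a finite separable extension $F'$ of $F_t$. Then $x$ is ordinary.
\end{prop}

\begin{proof}
Put $\pi=(t_1,\dots,t_{n-1})$ and $y=\pi(x)$, so that $F_t=\HH(y)$. Let $(Y',y')\to(\A^{n-1,\an},y)$ be the finite \'etale germ with $\HH(y')=F'$. The inclusion $F'\subset\HH(x)$ defines a point of its pullback to $X$ which lies above $x$ and has completed residue field $\HH(x)$. By Theorem \ref{thm germs}, the pullback has a section through this point. Hence $\pi$ lifts to a morphism $(X,x)\to(Y',y')$.

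The primitive elements of $F'$ over $F_t$ form a non-empty open subset of $F'$. So there is a $\theta\in\OO_{Y',y'}$ whose value at $y'$ is primitive. We regard $\theta$ as a germ on $X$. Choose $c\in K^\times$ such that $|ct_n(x)|$ is smaller than the distance from $\theta(x)$ to each of its other conjugates over $F_t$, and put
\[
s=(t_1,\dots,t_{n-1},\theta+ct_n).
\]
Since $Y'$ is \'etale over $\A^{n-1,\an}$, the form $d\theta$ is a combination of $dt_1,\dots,dt_{n-1}$. Thus $s$ is a system of coordinates at $x$.

The complete field $L_s$ contains $F_t$. So $\theta(x)$ is separable over $L_s$, and the element $s_n(x)\in L_s$ is closer to $\theta(x)$ than any other conjugate of $\theta(x)$ over $L_s$. Krasner's lemma gives $\theta(x)\in L_s$. Then also $t_n(x)=c^{-1}(s_n(x)-\theta(x))\in L_s$. It follows that $L_s$ contains $F'$ and $L_t$, so $L_s=\HH(x)$. We conclude by Proposition \ref{prop criterion}.
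\end{proof}

\begin{cor}\label{cor product}
If $Y$ is a smooth $K$-analytic space of pure dimension $n-1$, then every point of $Y\times\A^{1,\an}$ is ordinary.
\end{cor}

\begin{proof}
Let $x$ lie above $y\in Y$. Take coordinates $t_1,\dots,t_{n-1}$ at $y$, the coordinate $t_n$ of $\A^1$, and $F'=\HH(y)$.
\end{proof}

\begin{cor}\label{cor unramified}
Let $t$ be a system of coordinates at $x\in X$ such that $\HH(x)$ is unramified over $L_t$. If $\tH(x)$ is generated over $\widetilde L_t$ by elements which are algebraic over $\widetilde F_t$, then $x$ is ordinary.
\end{cor}

\begin{proof}
Choose finitely many such generators. If $k$ has characteristic $p>0$, we may replace them by their $p^N$-th powers, because $\tH(x)$ is separable over $\widetilde L_t$. So we may assume that they are separable over $\widetilde F_t$, and then that there is only one generator $a$.

By Hensel's lemma, a monic lift of the minimal polynomial of $a$ over $\widetilde F_t$ has a root $\theta\in\HH(x)$ which reduces to $a$. The extension $F'=F_t(\theta)$ is separable. The compositum $F'L_t$ has residue field $\tH(x)$, so its degree over $L_t$ is at least $[\tH(x):\widetilde L_t]=[\HH(x):L_t]$. Thus $F'L_t=\HH(x)$ and Proposition \ref{prop absorb} applies.
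\end{proof}

\section{Exceptional points}\label{sec exceptional}

We now prove Theorems \ref{intro 1} and \ref{intro 2}. The characteristic of $k$ is arbitrary unless we say otherwise.

\subsection{The different types of points}

\begin{lem}\label{lem not dense}
Let $V$ be a smooth variety of dimension $n$. Every point of $V^{\an}$ which is not Zariski dense is ordinary.
\end{lem}

\begin{proof}
Let $x$ lie above the generic point of a subvariety $Y$ of dimension $m<n$. In the local ring of $V$ along $Y$, choose lifts $t_1,\dots,t_m$ of a separating transcendence basis of $K(Y)$ and a regular system of parameters $t_{m+1},\dots,t_n$. Then $t$ is a system of coordinates at $x$ with $t_n(x)=0$. Thus $F_t=L_t$, and we apply Proposition \ref{prop absorb} with $F'=\HH(x)$.
\end{proof}

\begin{prop}\label{prop Abhyankar}
An Abhyankar point $x\in X$ is exceptional if and only if it is divisorial and $\tH(x)$ is not ruled.
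\end{prop}

\begin{proof}
By Lemma \ref{lem algebraic} we may assume $X=V^{\an}$. We use coordinates $t$ as in Theorem \ref{thm KK}. They exist because $k$ is perfect.

If $x$ is not divisorial, then $\tau(x)\leq n-1$. So $\tH(x)$ is algebraic over $\widetilde F_t$, and $x$ is ordinary by Corollary \ref{cor unramified}.

Let $x$ be divisorial and $\tH(x)=k'(a)$ with $a$ transcendental over $k'\supset k$. We let $t_1,\dots,t_{n-1}$ lift a separating transcendence basis of $k'$ and let $t_n$ lift $a$. Then $\tH(x)$ is generated over $\widetilde L_t$ by $k'$, which is algebraic over $\widetilde F_t$. Again $x$ is ordinary.

Conversely, an ordinary divisorial point can be identified with a divisorial point of $\A^{n,\an}$, i.e.~with a valuation on $K(T_1,\dots,T_n)$. The residue field of $K(T_1,\dots,T_{n-1})$ has transcendence degree at most $n-1$ over $k$. So $\tH(x)$ is ruled by Theorem \ref{thm Ohm}.
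\end{proof}

\begin{rem}\label{rem fibration}
Let $x\in V^{\an}$ be Zariski dense and not Abhyankar. Choose $\tau(x)$ elements of $K(V)$ which lift a transcendence basis of $\tH(x)$, and $\rho(x)$ elements whose absolute values are rationally independent modulo $|K^\times|$. These elements are algebraically independent, and there are at most $n-1$ of them. We extend them to algebraically independent elements $t_1,\dots,t_{n-1}\in K(V)$. If $F$ is the closure of $K(t_1,\dots,t_{n-1})$ in $\HH(x)$, then $\tH(x)$ is algebraic over $\widetilde F$ and $|\HH(x)^\times|/|F^\times|$ is a torsion group.
\end{rem}

\begin{prop}\label{prop not Abhyankar}
If $k$ has characteristic zero, then every point $x\in X$ which is not Abhyankar is ordinary.
\end{prop}

\begin{proof}
By Lemmas \ref{lem algebraic} and \ref{lem not dense}, we may assume that $x$ is a Zariski dense point of $V^{\an}$. Choose $t_1,\dots,t_{n-1}$ as in Remark \ref{rem fibration} and complete them to a transcendence basis $t$ of $K(V)$. Since $K$ has characteristic zero, $t$ is a system of coordinates at $x$.

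Let $F_1$ be the algebraic closure of $F_t$ in $\HH(x)$. We recall the standard argument that $F_1$ and $\HH(x)$ have the same residue field and value group. Every element of $\tH(x)$ is separable and algebraic over $\widetilde F_t$, so it lifts to $F_1$ by Hensel's lemma. Now let $a\in\HH(x)^\times$. There are $e\geq1$ and $b\in F_1$ with $|a^e|=|b|$. Multiplying $b$ by a suitable element of $F_1$, we arrange that $a^e/b$ reduces to $1$. Then $a^e/b=u^e$ for some $u\in\HH(x)$ with $|u|=1$, again by Hensel's lemma. So $a/u\in F_1$ and $|a/u|=|a|$.

The field $F_1L_t$ lies between $L_t$ and its finite extension $\HH(x)$, so it is complete. The extension $\HH(x)/F_1L_t$ has ramification index and residue degree $1$. Complete fields of residue characteristic zero are defectless by Ostrowski's lemma, so $\HH(x)=F_1L_t$. Finitely many elements of $F_1$ suffice to generate $\HH(x)$ over $L_t$, and Proposition \ref{prop absorb} applies.
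\end{proof}

\begin{prop}\label{prop divisorial germs}
Let $x\in X$ and $x'\in X'$ be divisorial points of smooth spaces of pure dimension $n$. Every $k$-isomorphism $\varphi\colon\tH(x')\to\tH(x)$ is induced by an isomorphism $(X,x)\to(X',x')$.
\end{prop}

\begin{proof}
We may assume that both spaces are algebraic. Choose a separating transcendence basis of $\tH(x')$. Lift it to a tuple $t'$ of rational functions on $X'$, and lift its image under $\varphi$ to a tuple $t$ on $X$. Both $t(x)$ and $t'(x')$ are the Gauss point $\eta$ of $\A^{n,\an}$. By Theorem \ref{thm KK}, both germs are finite \'etale over $(\A^{n,\an},\eta)$, and their completed residue fields are unramified over $\HH(\eta)$. Hence $\varphi$ lifts to an $\HH(\eta)$-isomorphism $\HH(x')\to\HH(x)$. The claim follows from Theorem \ref{thm germs}.
\end{proof}

\subsection{Points of toroidal models}

\begin{theorem}\label{thm toroidal}
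Let $\fX$ be a strictly toroidal formal scheme whose generic fibre is an analytic domain in $X$. Then
\[
\Ex(X)\cap\fX_\eta=\{\xi_Y\mid Y\text{ a non-ruled component of the special fibre}\}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop Abhyankar}, the point $\xi_Y$ is exceptional if and only if $Y$ is not ruled. It remains to show that $x\in\fX_\eta$ is ordinary if its reduction $\bar x$ is not a generic point of the special fibre.

We shrink $\fX$ around $\bar x$ so that its special fibre is standard \'etale over that of some $\Spf A_\Delta$. An \'etale formal scheme over $\Spf A_\Delta$ is determined by its special fibre \cite[Lemma 2.1]{Ber94}. So we may assume that $\fX$ is the formal spectrum of the completion of
\[
\big(A_\Delta[S]/(P)\big)\big[1/(gP')\big],
\]
where $P$ is monic and the coefficients of $P$ and $g$ are Laurent polynomials. Then $\fX_\eta$ is also an affinoid domain in the analytification of the scheme $\{P=0,\ P'\neq0\}$, which is \'etale over $\G_m^n$. By Proposition \ref{prop criterion}, we may replace $X$ by this analytification. The coordinates $t$ of the torus are now a system of coordinates at $x$.

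Let $z=t(x)\in U_\Delta$, let $\bar z$ be its reduction, and put $\theta=S(x)$. We have $\HH(x)=L_t(\theta)$, and $\widetilde\theta$ is a simple root of the reduction of $P$. In particular, $\widetilde\theta$ is algebraic over $k(\bar z)\subset\widetilde L_t$. The reduction of the minimal polynomial of $\theta$ over $L_t$ is a power of an irreducible polynomial and divides the reduction of $P$. So it is irreducible and separable. Thus $\HH(x)$ is unramified over $L_t$ with residue field $\widetilde L_t(\widetilde\theta)$. By Corollary \ref{cor unramified}, it suffices to show that, after a monomial change of the coordinates $t$, every element of $k(\bar z)$ is algebraic over $\widetilde F_t$.

The field $k(\bar z)$ is generated by the residues of the monomials $ct^u\in A_\Delta$ with $|ct^u(z)|=1$. Let $\sigma$ be the face of $\Delta$ whose relative interior contains the image of $z$. For each of these monomials, the affine function $\log|c|+\langle u,\cdot\,\rangle$ is non-positive on $\Delta$ and vanishes at a relative interior point of $\sigma$. Hence it vanishes on $\sigma$.

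If $\dim\sigma>0$, we choose the basis of $\Z^n$ so that its last vector is parallel to $\sigma$. Then $u_n=0$ for all these monomials, and $k(\bar z)\subset\widetilde F_t$.

If $\sigma$ is a vertex, we rescale the $t_i$ so that it is the origin. The normal cone of $\Delta$ at a vertex has dimension $n$, so its lattice points generate $\Z^n$. Hence $k(\bar z)=k(\widetilde t_1,\dots,\widetilde t_n)$. Since $\bar x$ is not a generic point, this field has transcendence degree less than $n$. After renumbering, $\widetilde t_n$ is therefore algebraic over $k(\widetilde t_1,\dots,\widetilde t_{n-1})\subset\widetilde F_t$.
\end{proof}

This proves Theorem \ref{intro 2}.

\subsection{Discreteness}

\begin{constr}
Let $x\in X$ be divisorial and let $\UU$ be an ultrafilter on $X$ which converges to $x$. Every $a\in\tH(x)$ is the residue of $f(x)$ for some $f\in\OO_{X,x}$ with $|f(x)|\leq1$. We define $R_{\UU}\subset\tH(x)$ by
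\[
a\in R_{\UU}\iff\{|f|\leq1\}\in\UU.
\]
The difference of two choices of $f$ has absolute value less than $1$ near $x$, so the condition depends only on $a$. By the ultrametric inequality, $R_{\UU}$ is a ring, and it contains $k$. If $a\neq0$, then $f$ is invertible near $x$, and one of the sets $\{|f|\leq1\}$ and $\{|f^{-1}|\leq1\}$ lies in $\UU$. Thus $R_{\UU}$ is a valuation ring of $\tH(x)$.
\end{constr}

\begin{lem}\label{lem ultrafilter}
Let $x\in X$ be divisorial and let $\UU$ be an ultrafilter which converges to $x$ and does not contain $\{x\}$. If $R_{\UU}$ is uniformizable, then the set of ordinary points belongs to $\UU$.
\end{lem}

\begin{proof}
Choose a smooth affine $k$-variety $Y$ with function field $\tH(x)$ and $\OO(Y)\subset R_{\UU}$. After shrinking $Y$ around the center of $R_{\UU}$, we lift it to $\mathcal Y$ as in Construction \ref{constr lift}. By Proposition \ref{prop divisorial germs}, we may identify $(X,x)$ with $(\mathcal Y_K^{\an},\xi_Y)$, compatibly with the equality $\tH(x)=k(Y)$.

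The residues of the generators $f_1,\dots,f_N$ of $\OO(\mathcal Y)$ lie in $R_{\UU}$. Hence $W_{\mathcal Y}\setminus\{\xi_Y\}$, intersected with any neighborhood of $\xi_Y$, belongs to $\UU$. The completion of $\mathcal Y$ is smooth with irreducible special fibre, so all points of this set are ordinary by Theorem \ref{thm toroidal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro 1}]
Statement (1) follows from Propositions \ref{prop Abhyankar} and \ref{prop not Abhyankar}.

For (2), recall that $\Ex(X)$ is closed. Suppose that $x\in\Ex(X)$ is not isolated in $\Ex(X)$. Then there is an ultrafilter $\UU$ which converges to $x$ and contains $\Ex(X)\setminus\{x\}$. The point $x$ is divisorial by (1), and $R_{\UU}$ is uniformizable by Theorem \ref{thm LU}. This contradicts Lemma \ref{lem ultrafilter}. So $\Ex(X)$ is discrete, and it is finite if $X$ is compact. A smooth variety in characteristic zero is open in a smooth proper one \cite{Hir64}, which gives finiteness for varieties.

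Statement (3) follows from Proposition \ref{prop divisorial germs} and Construction \ref{constr lift}, together with (1).
\end{proof}

\section{Radicial covers in positive characteristic}\label{sec char p}

In this section $K$ has characteristic $p>0$, and we prove Theorem \ref{intro 3}. Residue characteristic zero was used in Proposition \ref{prop not Abhyankar} and in the appeal to Zariski's theorem. In both places there is a substitute due to Temkin.

\begin{defn}\label{def radicial}
A \emph{radicial cover} is a finite bijective morphism of analytic spaces which induces purely inseparable extensions of completed residue fields. A point of $X$ is \emph{radicially ordinary} if it has an open neighborhood which admits a radicial cover by an open subset of $\A^{n,\an}$.
\end{defn}

Finite morphisms are closed, so radicial covers are homeomorphisms. The radicially ordinary points form an open set, and a radicial cover of smooth spaces maps radicially ordinary points to radicially ordinary points.

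\begin{rem}\label{rem covers}
Let $V$ be a smooth affine variety and $x\in V^{\an}$ Zariski dense. Let $V'$ be the normalization of $V$ in a finite purely inseparable extension $E'$ of $K(V)$. After shrinking $V$, the variety $V'$ is smooth and $V'^{\an}\to V^{\an}$ is a radicial cover. We write $x'$ for the point above $x$.

Every finite purely inseparable extension $k'$ of $\tH(x)$ equals $\tH(x')$ for a suitable $E'$. By induction it is enough to see this for $k'=\tH(x)(a^{1/p})$ of degree $p$. In that case we adjoin to $K(V)$ the $p$-th root of a lift of $a$. The new residue field contains $k'$ and has degree at most $p$ over $\tH(x)$.
\end{rem}

\begin{theorem}[{\cite[\S3.2]{Tem13}}]\label{thm Temkin}
Let $F$ be a complete non-trivially valued field of characteristic $p$, let $C$ be a smooth $F$-analytic curve, and let $x\in C$ be a point of type $1$ or $4$. Then there are a finite purely inseparable extension $F_1$ of $F$ and a finite extension $F'$ of $F_1$ such that the point of $C_{F_1}$ above $x$ lies in an affinoid domain isomorphic to a closed disc over $F'$.
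\end{theorem}

The condition on the type means that $\tH(x)$ is algebraic over $\widetilde F$ and that $|\HH(x)^\times|/|F^\times|$ is torsion. The extension $F'/F_1$ is separable because $C$ is geometrically reduced. In particular, the conclusion persists if $F_1$ is replaced by a larger finite purely inseparable extension.

\begin{prop}\label{prop radicial}
Every point $x\in X$ which is not divisorial is radicially ordinary.
\end{prop}

\begin{proof}
By Lemma \ref{lem algebraic}, Lemma \ref{lem not dense} and Proposition \ref{prop Abhyankar}, we may assume that $X=V^{\an}$ with $V$ affine, and that $x$ is Zariski dense and not Abhyankar. Choose $t_1,\dots,t_{n-1}$ and $F$ as in Remark \ref{rem fibration}.

For a power $q$ of $p$, Remark \ref{rem covers} allows us to adjoin the elements $t_i^{1/q}$ to $K(V)$ and to use them in place of the $t_i$. This replaces $F$ by $F^{1/q}$. For large $q$ it makes $K(V)$ separable over $K(t_1,\dots,t_{n-1})$. After shrinking $V$, we may thus assume that
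\[
\pi=(t_1,\dots,t_{n-1})\colon V\to\A^{n-1}
\]
is smooth. The fibre $C$ of $\pi^{\an}$ through $x$ is a smooth $F$-analytic curve, on which $x$ is of type $1$ or $4$.

Adjoining further roots $t_i^{1/q}$ now amounts to a base change of $\pi$, and it replaces $C$ by $C_{F^{1/q}}$. Every finite purely inseparable extension of $F$ lies in some $F^{1/q}$. By Theorem \ref{thm Temkin}, we may therefore assume that $x$ lies in an affinoid domain $D\subset C$ which is a closed disc over a finite separable extension $F'$ of $F$. Let $T$ be the coordinate of $D$.

Let $U\subset V^{\an}$ be an affinoid neighborhood of $x$ such that $\OO(V)$ is dense in $\OO(U)$. Choose a rational domain $W$ of the $F$-affinoid space $U\cap C$ with $x\in W\subset D$. Since $K(t_1,\dots,t_{n-1})$ is dense in $F$, the elements of $K(V)$ which are regular on $W$ are dense in $\OO(W)$. Let $t_n\in K(V)$ be sufficiently close to $T$ on $W$. We apply Lemma \ref{lem perturb} over $F'$. It shows that $dt_n$ generates $\Omega_{C/F}$ at $x$ and that $F'(t_n(x))$ is dense in $\HH(x)$. Thus $t=(t_1,\dots,t_n)$ is a system of coordinates at $x$ with $\HH(x)=F'L_t$. By Proposition \ref{prop absorb}, the point $x$ is ordinary in the radicial cover to which we have passed.
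\end{proof}

\begin{proof}[Proof of Theorem \ref{intro 3}]
All statements are local, so let $X=V^{\an}$ with $V$ affine. Let $x$ be divisorial. If $\tH(x)$ has a ruled finite purely inseparable extension, we realize it as $\tH(x')$ as in Remark \ref{rem covers}. Then $x'$ is ordinary by Proposition \ref{prop Abhyankar}, so $x$ is radicially ordinary. Conversely, suppose that a neighborhood of $x$ has a radicial cover by an open subset of $\A^{n,\an}$. The point $x'$ above $x$ is divisorial and ordinary. So $\tH(x')$ is ruled, and it is finite and purely inseparable over $\tH(x)$.

Together with Proposition \ref{prop radicial}, this shows that $\Sigma$ is the complement of the set of radicially ordinary points. In particular, $\Sigma$ is closed.

Suppose that $x\in\Sigma$ is not isolated in $\Sigma$. Choose an ultrafilter $\UU$ which converges to $x$ and contains $\Sigma\setminus\{x\}$. By Theorem \ref{thm LU}, the extension $R'$ of $R_{\UU}$ to some finite purely inseparable extension $k'$ of $\tH(x)$ is uniformizable. Choose $V'$ with $\tH(x')=k'$. Via the homeomorphism $V'^{\an}\to V^{\an}$, we obtain from $\UU$ an ultrafilter $\UU'$ which converges to $x'$. The valuation ring $R_{\UU'}$ extends $R_{\UU}$, so it equals $R'$. By Lemma \ref{lem ultrafilter}, the set of ordinary points of $V'^{\an}$ belongs to $\UU'$. Its image belongs to $\UU$ and is disjoint from $\Sigma$, which is a contradiction.
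\end{proof}

\section{Varieties which are locally isomorphic to projective space}\label{sec varieties}

In this last section we apply the results to algebraic varieties of positive dimension. The characteristic of $K$ is arbitrary again.

\begin{cor}\label{cor birational}
A birational map of smooth varieties induces a bijection between their sets of exceptional points. Every smooth ruled variety of dimension $n$ is locally isomorphic to $\PP^{n,\an}$.
\end{cor}

\begin{proof}
By Lemma \ref{lem not dense}, the exceptional points lie in the analytification of every non-empty Zariski open subset. This gives the first statement. A ruled variety is birational to $Y\times\A^1$ with $Y$ smooth, so the second follows from Corollary \ref{cor product}.
\end{proof}

For rational varieties, this is the analogue in the Berkovich topology of Gromov's question whether they are covered by Zariski open subsets of affine space \cite[\S3.5]{Gro89}. Unirationality is not enough.

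\begin{cor}
Assume that $k$ has characteristic zero, and let $V\subset\PP^4_K$ be a cubic threefold whose equation reduces to that of a smooth cubic $Y$. Then $V^{\an}$ has exactly one exceptional point.
\end{cor}

\begin{proof}
By Theorem \ref{thm toroidal}, we have to show that $Y$ is not ruled. If $k(Y)=k'(a)$ with $a$ transcendental over $k'$, then $k'$ is the function field of a unirational surface. So $k'$ is rational by Castelnuovo's theorem. Then $Y$ is rational, which contradicts \cite{CG72}.
\end{proof}

In contrast to the case of curves, a variety without exceptional points need not be totally degenerate.

\begin{cor}
Let $A$ be an abelian variety of dimension $n$ over $K$. If $A$ has good reduction, then $A^{\an}$ has exactly one exceptional point. Otherwise $A^{\an}$ is locally isomorphic to $\PP^{n,\an}$.
\end{cor}

\begin{proof}
An abelian variety over $k$ contains no rational curve, so it is not ruled. The first statement thus follows from Theorem \ref{thm toroidal}. If $A$ has bad reduction, then Raynaud's uniformization \cite[\S1]{BL91} gives a surjective local isomorphism $G^{\an}\to A^{\an}$, where $G$ is an extension of an abelian variety $B$ by $\G_m^r$ with $r\geq1$. The torsor $G\to B$ is locally trivial, so Corollary \ref{cor product} applies.
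\end{proof}

Finally, we translate our results into the language of valued fields.

\begin{cor}\label{cor henselian}
Let $E$ be a function field of transcendence degree $n\geq1$ over $K$, with a real absolute value extending that of $K$. Assume that $k$ has characteristic zero, or that the valuation has a center on a smooth or strictly semistable model of $E$ over $K^\circ$. Then $E$ is henselian generated if and only if $\widetilde E$ has transcendence degree less than $n$ over $k$ or is ruled.
\end{cor}

\begin{proof}
Write $E=K(V)$ with $V$ smooth, and let $x\in V^{\an}$ be the point given by the absolute value. The henselization of a real valued field is its separable closure in its completion. So $E$ is henselian generated if and only if it has a separating transcendence basis $t$ such that $K(t)$ is dense in $E$. By Proposition \ref{prop criterion}, this holds if and only if $x$ is ordinary.

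If $x$ is divisorial, we conclude by Proposition \ref{prop Abhyankar}. If it is not, then it is ordinary, by Theorem \ref{intro 1} under the first assumption and by Theorem \ref{thm toroidal} under the second.
\end{proof}

\begin{thebibliography}{BGR84}

\bibitem[Abh56]{Abh56}
Shreeram Abhyankar.
\newblock On the valuations centered in a local domain.
\newblock {\em Amer. J. Math.}, 78:321--348, 1956.

\bibitem[Ber90]{Ber90}
Vladimir~G. Berkovich.
\newblock {\em Spectral theory and analytic geometry over non-Archimedean fields}.
\newblock Math. Surveys Monogr. 33. Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93}
Vladimir~G. Berkovich.
\newblock \'Etale cohomology for non-Archimedean analytic spaces.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 78:5--161, 1993.

\bibitem[Ber94]{Ber94}
Vladimir~G. Berkovich.
\newblock Vanishing cycles for formal schemes.
\newblock {\em Invent. Math.}, 115:539--571, 1994.

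\bibitem[Ber07]{Ber07}
Vladimir~G. Berkovich.
\newblock {\em Integration of one-forms on $p$-adic analytic spaces}.
\newblock Ann. of Math. Stud. 162. Princeton Univ. Press, 2007.

\bibitem[BGR84]{BGR}
Siegfried Bosch, Ulrich G\"untzer, and Reinhold Remmert.
\newblock {\em Non-Archimedean analysis}.
\newblock Grundlehren Math. Wiss. 261. Springer, 1984.

\bibitem[BL91]{BL91}
Siegfried Bosch and Werner L\"utkebohmert.
\newblock Degenerating abelian varieties.
\newblock {\em Topology}, 30:653--698, 1991.

\bibitem[CG72]{CG72}
C.~Herbert Clemens and Phillip~A. Griffiths.
\newblock The intermediate Jacobian of the cubic threefold.
\newblock {\em Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem[Duc18]{Duc18}
Antoine Ducros.
\newblock Families of Berkovich spaces.
\newblock {\em Ast\'erisque}, 400, 2018.

\bibitem[Gro89]{Gro89}
Mikhail Gromov.
\newblock Oka's principle for holomorphic sections of elliptic bundles.
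\newblock {\em J. Amer. Math. Soc.}, 2:851--897, 1989.

\bibitem[Gub07]{Gub07}
Walter Gubler.
\newblock Tropical varieties for non-archimedean analytic spaces.
\newblock {\em Invent. Math.}, 169:321--376, 2007.

\bibitem[Hir64]{Hir64}
Heisuke Hironaka.
\newblock Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II.
\newblock {\em Ann. of Math. (2)}, 79:109--326, 1964.

\bibitem[KK05]{KK05}
Hagen Knaf and Franz-Viktor Kuhlmann.
\newblock Abhyankar places admit local uniformization in any characteristic.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 38:833--846, 2005.

\bibitem[KK09]{KK09}
Hagen Knaf and Franz-Viktor Kuhlmann.
\newblock Every place admits local uniformization in a finite extension of the function field.
\newblock {\em Adv. Math.}, 221:428--453, 2009.

\bibitem[Kuh99]{Kuh99}
Franz-Viktor Kuhlmann.
\newblock On local uniformization in arbitrary characteristic, I.
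\newblock arXiv:math/9903097, 1999.

\bibitem[Kuh00]{Kuh00}
Franz-Viktor Kuhlmann.
\newblock Valuation theoretic and model theoretic aspects of local uniformization.
\newblock In {\em Resolution of singularities}, Progr. Math. 181, pages 381--456. Birkh\"auser, 2000. arXiv:1003.5689.

\bibitem[Kuh04]{Kuh04}
Franz-Viktor Kuhlmann.
\newblock Value groups, residue fields and bad places of rational function fields.
\newblock {\em Trans. Amer. Math. Soc.}, 356:4559--4600, 2004.

\bibitem[Kuh19]{Kuh19}
Franz-Viktor Kuhlmann.
\newblock Elimination of ramification II: Henselian rationality.
\newblock {\em Israel J. Math.}, 234:927--958, 2019.

\bibitem[Ohm83]{Ohm83}
Jack Ohm.
\newblock The ruled residue theorem for simple transcendental extensions of valued fields.
\newblock {\em Proc. Amer. Math. Soc.}, 89:16--18, 1983.

\bibitem[Tem13]{Tem13}
Michael Temkin.
\newblock Inseparable local uniformization.
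\newblock {\em J. Algebra}, 373:65--119, 2013.

\bibitem[Zar40]{Zar40}
Oscar Zariski.
\newblock Local uniformization on algebraic varieties.
\newblock {\em Ann. of Math. (2)}, 41:852--896, 1940.

\end{thebibliography}

\end{document}
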